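\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mods}{Mod}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\id}{id}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
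\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kp}{\kappa(\p)}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\w}{\mathsf{w}}

\begin{document}
\title[Telescope conjecture and representation type]{Telescope conjecture and representation type for quivers over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite connected quiver and $R$ a commutative ring, not assumed noetherian. We study when $\cD(RQ)$ satisfies the telescope conjecture for t-structures. For Dynkin $Q$, this happens exactly when $\cD(R)$ satisfies it. For Euclidean $Q$ and $R$ of finite Krull dimension, it happens exactly when $\cD(R[x])$ satisfies it. Each of these two equivalences characterizes the corresponding type of quiver. For arbitrary $Q$, we prove the conjecture whenever the local rings of $R$ are seminoetherian, which extends the theorem of Hrbek and Sabatini on artinian and perfect rings.
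\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The telescope conjecture of Bousfield and Ravenel \cite{Bou,Rav} predicts that smashing subcategories are generated by compact objects. For derived categories of commutative rings it is true in the noetherian case, by Neeman \cite{Nee1}, and false in general, by Keller \cite{Kel}. We are concerned with its stronger version for t-structures. Let us say that a ring $A$ \emph{satisfies} (TC) if every homotopically smashing t-structure in $\cD(A)$ is compactly generated. Commutative noetherian rings \cite{HN} and hereditary rings \cite{AH} have this property.

Path algebras $RQ$ over commutative rings combine these two settings. For noetherian $R$ and Dynkin $Q$, the stable conjecture is due to Antieau and Stevenson \cite{AS} and (TC) is due to Sabatini \cite{Sab1}, who also treated tensor t-structures beyond the Dynkin case \cite{Sab2}. Hrbek and Sabatini \cite{HS} proved (TC) for every finite quiver when $R$ is artinian or, more generally, perfect. The aim of this paper is to find out which hypotheses on $R$ are actually needed.

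Our first result concerns all quivers. A commutative ring is \emph{seminoetherian} if its prime ideals satisfy the ascending chain condition and every non-zero module has an element with prime annihilator.

\begin{mainthm}[Theorem \ref{Semi}]\label{ThmA}
If $R_\m$ is seminoetherian for every maximal ideal $\m$, then $RQ$ satisfies \textup{(TC)} for every finite quiver $Q$.
\end{mainthm}

This covers perfect, noetherian and von Neumann regular rings, as well as every ring of weak global dimension at most one that satisfies (TC) (Example \ref{Ex}).

If $RQ$ satisfies (TC), then so does $R$. The strongest conceivable statement is therefore that the two conditions are equivalent. Our main results decide for which quivers this is true, and identify the correct condition for the remaining tame quivers.

\begin{mainthm}[Theorems \ref{Dyn} and \ref{Euc}]\label{ThmB}
Let $R$ be a commutative ring.
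\begin{enumerate}
\item If $Q$ is Dynkin, then $RQ$ satisfies \textup{(TC)} if and only if $R$ does.
\item If $Q$ is Euclidean and $R$ has no infinite chain of prime ideals, then $RQ$ satisfies \textup{(TC)} if and only if $R[x]$ does.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Theorem \ref{Sharp}]\label{ThmC}
There are commutative local rings $R_1$ and $R_2$ of Krull dimension zero such that, for every finite connected quiver $Q$:
\begin{enumerate}
\item $R_1Q$ satisfies \textup{(TC)} if and only if $Q$ is Dynkin;
\item $R_2Q$ satisfies \textup{(TC)} if and only if $Q$ is Dynkin or Euclidean.
\end{enumerate}
\end{mainthm}

Here the loop, with path algebra $R[x]$, counts as Euclidean. So neither equivalence in Theorem \ref{ThmB} holds for any further connected quiver, and the telescope conjecture distinguishes finite, tame and wild representation type. We do not know whether the hypothesis on chains in Theorem \ref{ThmB}(2) can be dropped, and we do not obtain an exact criterion for wild quivers.

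As in \cite{AS,Sab1,HS}, we compare a t-structure with its fibres over the residue fields. The way in which (TC) for a commutative ring enters the proofs is modelled on Hrbek's criterion for the stable conjecture \cite{Hrb}.

\subsection*{Structure of the paper}
\textbf{Section \ref{Sec1}} collects background and ways to transfer (TC) between rings. In \textbf{Section \ref{Sec2}} we reduce (TC) to a detection property and prove Theorem \ref{ThmA}. The two parts of Theorem \ref{ThmB} are proved in \textbf{Sections \ref{Sec3}} and \textbf{\ref{Sec4}}. In \textbf{Section \ref{Sec5}} we construct the rings of Theorem \ref{ThmC}.

\section{Preliminaries}\label{Sec1}
\subsection{Representations of quivers}
Throughout, $R$ is a commutative ring and $Q$ is a finite non-empty quiver. An undecorated $\otimes$ is the derived tensor product over $R$, except between sheaves, and an undecorated $\Hom$ is taken in a derived category. We write $P_i$ for the projective representation at the vertex $i$, and $K(\bx)$ for the Koszul complex on a finite family $\bx$ in $R$, placed in non-positive degrees.

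If $Q$ is acyclic, we write $\nu=\Hom_R(RQ,R)\otimes^{\mathbf L}_{RQ}-$ and $\tau=\nu[-1]$. For compact $T$, the functor $\RHom_{RQ}(T,-):\cD(RQ)\to\cD(R)$ then preserves compact objects and has the right adjoint $-\otimes\nu T$.

The following is a variant of \cite[\S3.1]{HS}.

\begin{lem}\label{Lift}
Every compact $S\in\cD(\kp Q)$ has a lift, that is, a compact $T\in\cD(RQ)$ with $\kp\otimes T\cong S$.
\end{lem}
\begin{proof}
The algebra $\kp Q$ is hereditary, and its finitely generated projectives are sums of modules $P_i$ \cite{Gre}. So $S$ is a finite sum of shifted two-term complexes of such sums. Rescale each differential so that its coefficients lie in $R/\p$, and lift them to $R$.
\end{proof}

\subsection{t-structures}
For a set $\cI$ of maps between compact objects, $\cI^\perp$ consists of the objects $X$ with $\Hom(f,X)=0$ for all $f\in\cI$. Such a subcategory is \emph{definable}. It is a \emph{definable coaisle} if it is also closed under extensions and $[-1]$. We use the following facts about derived categories of rings.
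\begin{itemize}
\item[(T1)] Definable coaisles are precisely the coaisles of homotopically smashing t-structures (\cite{SS,LV}, see \cite[\S2.1]{HS}). They are closed under products and direct limits of complexes.
\item[(T2)] A map from a compact object to an object of a compactly generated aisle factors through a compact object of that aisle \cite[Proposition 8.27]{SS}.
\item[(T3)] For a t-structure $(\cU,\cV)$ in $\cD(RQ)$ and $M\in\cD^{\le0}(R)$, we have $M\otimes\cU\subseteq\cU$ and $\RHom_R(M,\cV)\subseteq\cV$. If $\cV$ is definable, it is closed under tensoring with flat modules \cite[Proposition 1.11]{Sab1}.
\item[(T4)] For a field $k$, the hereditary algebra $kQ$ satisfies (TC) \cite[Theorem 3.11]{AH}.
\item[(T5)] If a subcategory of $\cD(R)$ is closed under coproducts, extensions and $[1]$, then the modules in it are closed under direct limits, hence under transfinite extensions. Indeed, a direct limit has a left resolution by coproducts of its terms.
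\end{itemize}

Given a definable coaisle $\cV$, we always write $\cU$ for its aisle and $\cI$ for the ideal of all maps $f$ between compact objects with $\Hom(f,\cV)=0$. Thus $\cV=\cI^\perp$ and $\cI[1]\subseteq\cI$. We denote by $(\cU_c,\cV_c)$ the t-structure generated by the compact objects of $\cU$, and by $\cI_c$ its ideal. Then $\cV\subseteq\cV_c$, with equality exactly when $\cV$ is compactly generated. By (T2), $\cI_c$ consists of the maps that factor through a compact object of $\cU$.

\subsection{Change of rings}
Call a triangle functor $F$ \emph{compact} if it preserves coproducts and compact objects. It then has a right adjoint $F_*$, and for every definable coaisle $\cV$ the preimage $F_*^{-1}\cV=(F\cI)^\perp$ is a definable coaisle. It is compactly generated if $\cV$ is.

\begin{lem}\label{Test}
Let $A$ be a ring, $S$ a commutative ring, $F:\cD(A)\to\cD(S)$ a compact functor and $\cV\subseteq\cD(A)$ a definable coaisle. Assume that $S$ satisfies \textup{(TC)} or that $\cV$ is compactly generated. Let $\p$ be a prime of $S$ with $F_*\kp\in\cV$. Then $F_*M\in\cV$ for every $S_\p$-module $M$, and $H^n(FX)_\p=0$ for all $X\in\cU$ and $n\geq0$.
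\end{lem}
\begin{proof}
We have $F_*^{-1}\cV=\cS^\perp$ for a set $\cS$ of perfect complexes. For $T\in\cS$ we have $\Hom(T,\kp)=0$, so the minimal free complex representing $T_\p$ vanishes in degree $0$. Hence $\Hom(T,M)=0$. For the last claim, take for $M$ an injective cogenerator of $\Mods(S_\p)$.
\end{proof}

\begin{lem}\label{Transfer}
Let $A$ satisfy \textup{(TC)}. Then a ring $B$ satisfies \textup{(TC)} in each of these cases:
\begin{enumerate}
\item there is a ring map $A\to B$ for which restriction $\cD(B)\to\cD(A)$ is fully faithful;
\item there are compact functors $F:\cD(B)\to\cD(A)$ and $G:\cD(A)\to\cD(B)$ with $GF\cong\id$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cV\subseteq\cD(B)$ be a definable coaisle.

(1) The image of $\cV$ in $\cD(A)$ is reflective and closed under extensions, $[-1]$ and directed homotopy colimits. It is thus a homotopically smashing coaisle, so it equals $\cS^\perp$ for a set $\cS$ of compact objects. Then $\cV=(B\otimes^{\mathbf L}_A\cS)^\perp$.

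(2) Write $F_*^{-1}\cV=\cS^\perp$. Since $F_*G_*\cong\id$, we have $Y\in\cV$ if and only if $G_*Y\in\cS^\perp$. So $\cV=(G\cS)^\perp$.
\end{proof}

Let $Q$ be acyclic. An \emph{$m$-Kronecker pair} is a pair of compact objects $T_0,T_1\in\cD(RQ)$ with
\[\RHom(T_i,T_i)\cong R,\qquad\RHom(T_0,T_1)\cong R^m,\qquad\RHom(T_1,T_0)=0.\]
If $\Theta_m$ is the quiver with $m$ parallel arrows, such a pair gives a functor
\[\RHom(T_0\oplus T_1,-):\cD(RQ)\to\cD(R\Theta_m)\]
with a compact and fully faithful left adjoint. This functor is itself compact, because a complex over $R\Theta_m$ is compact as soon as it is perfect over $R$.

\begin{cor}\label{Moves}
If $RQ$ satisfies \textup{(TC)}, then so does $R'Q$ for every localization $R'$ of $R$. So does $RQ'$ if $Q'$ is a subquiver of $Q$, if $Q'$ is obtained by contracting an arrow that is not a loop, or if $Q'=\Theta_m$ and $\cD(RQ)$ has an $m$-Kronecker pair.
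\end{cor}
\begin{proof}
Lemma \ref{Transfer}(2) applies to Kronecker pairs. It applies to subquivers with $F$ the induction functor and $G$ the base change along the surjection $RQ\to RQ'$. Lemma \ref{Transfer}(1) applies to localizations. Up to Morita equivalence, contracting an arrow $\alpha$ amounts to inverting it. Now $\RHom_{RQ}(X,Y)$ is the fibre of the standard map
\[\bigoplus_{i}\RHom_R(X_i,Y_i)\to\bigoplus_{\beta:i\to j}\RHom_R(X_i,Y_j).\]
If $\alpha$ acts invertibly on $X$ and $Y$, its term cancels against that of one endpoint. So restriction is fully faithful and Lemma \ref{Transfer}(1) applies again.
\end{proof}

\section{Homotopically smashing t-structures and their fibres}\label{Sec2}
\subsection{Base change}
Let $\cV\subseteq\cD(RQ)$ be a definable coaisle. For a commutative $R$-algebra $A$, the objects of $\cD(AQ)$ whose restrictions lie in $\cV$ form a definable coaisle $\cV_A$. We call $\cV_{\kp}$ the \emph{fibre} of $\cV$ at $\p$.

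The \emph{reduced product} of a family of complexes $(Y_\lambda)$ indexed by a directed set is $Y=\varinjlim_\lambda\prod_{\mu\geq\lambda}Y_\mu$. This construction commutes with $\Hom(T,-)$ for compact $T$. Hence $Y$ lies in every definable subcategory containing all $Y_\lambda$. Moreover, if $f$ is a map of compact objects with $\Hom(f,Y_\lambda)\neq0$ for all $\lambda$, then $\Hom(f,Y)\neq0$.

\begin{lem}\label{Base}
Let $T\in\cD(RQ)$ be compact.
\begin{enumerate}
\item We have $A\otimes T\in\cU$ if and only if $\Hom(T,\cV_A)=0$. In this case $B\otimes T\in\cU$ for each bounded $B\in\cD^{\leq0}(R)$ whose cohomology modules are finite extensions of $A$-modules.
\item If $A=\varinjlim A_\lambda$ and $A\otimes T\in\cU$, then $A_\lambda\otimes T\in\cU$ for some $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Any map from $T$ to $\cV_A$ factors through $A\otimes T$, which gives one implication. Suppose $\Hom(T,\cV_A)=0$. For an $A$-module $M$ we have $\RHom_R(M,\cV)\subseteq\cV_A$ by (T3), so $M\otimes T\in\cU$ by adjunction. The case of $B$ follows by extensions.

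(2) Otherwise there are $Y_\lambda\in\cV_{A_\lambda}$ with $\Hom(T,Y_\lambda)\neq0$. Their reduced product is a complex of $AQ$-modules, lies in $\cV$ and receives a non-zero map from $T$. This contradicts (1).
\end{proof}

\begin{prop}\label{Fibrewise}
Let $T$ be compact and let $M$ be an $R$-module such that $\kp\otimes T\in\cU$ for all $\p\in\Supp M$. Then $M\otimes T\in\cU_c$.
\end{prop}
\begin{proof}
By (T5) we may assume $M=R/J$. Suppose first that $R/J\otimes T\notin\cU$. By Lemma \ref{Base}(2) and Zorn's lemma, there is an ideal $\p\supseteq J$ maximal with $R/\p\otimes T\notin\cU$. The exact sequences
\[0\to R/(\p:a)\to R/\p\to R/(\p+aR)\to0\]
show that $\p$ is prime. Put $A=R/\p$. By Lemma \ref{Base}(2), $A[1/s]\otimes T\in\cU$ for some $s\notin\p$, while $A/sA\otimes T\in\cU$ by maximality. Let $Y\in\cV_A$. The first fact gives $\Hom(T,Y)[1/s]=0$. By the second, $s$ acts injectively on $\Hom(T,Y)$, because the fibre of $s:Y\to Y$ is $\RHom_A(A/sA,Y)\in\cV_{A/sA}$. So $\Hom(T,\cV_A)=0$, a contradiction.

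Thus $R/J\otimes T\in\cU$. By Lemma \ref{Base}, the compact object $K(\bx)\otimes T$ lies in $\cU$, hence in $\cU_c$, for some finite $\bx\subseteq J$. Since $R/J$ is a summand of $R/J\otimes K(\bx)$, we conclude by (T3).
\end{proof}

\subsection{Extension of compacts}
A lift of a compact object from the aisle of a fibre need not lie in $\cU$. The next lemma corrects it along a divisor. Its role is analogous to that of the elementary modifications in Langton's semistable reduction \cite{Lan}.

\begin{lem}\label{Langton}
Let $T$ be compact, $s\in R$ and $C=K(s^2)\otimes T$. If $s\cdot\id_T\in\cI$ and $s\cdot\id_C\in\cI_c$, then $s\cdot\id_T\in\cI_c$.
\end{lem}
\begin{proof}
Let $q:T\to C$ be the canonical map. Then $sq=\beta\alpha$, where $\alpha:T\to W$, $\beta:W\to C$ and $W\in\cU$ is compact. Let $P$ be the homotopy pullback of $q$ and $\beta$, with projection $p:P\to T$. By \cite[\S1.4]{Nee2} there is a triangle
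\[T\xrightarrow{\ j\ }P\longrightarrow W\longrightarrow T[1]\qquad\text{with }pj=s^2.\]
The equality $sq=\beta\alpha$ gives $a:T\to P$ with $pa=s$. Let $N$ be the cone of $j-sa$; it is compact.

Let $V\in\cV$. As $\Hom(W,V)=0$, the map $\Hom(j,V)$ is injective and $\Hom(j[1],V)$ is surjective. Since $sa$ and $sa[1]$ lie in $\cI$, the same holds for $j-sa$. Hence $\Hom(N,V)=0$, that is, $N\in\cU$. Finally $p(j-sa)=0$, so $p$ factors through $N$, and so does $pa=s\cdot\id_T$.
\end{proof}

\begin{defn}
We say that $RQ$ has the \emph{detection property} if the following holds. Let $\Sigma\subseteq R$, and let $\cV\subseteq\cV'$ be definable coaisles whose fibres agree at all primes containing $\Sigma$. Then every $V\in\cV'$ with $x\cdot\id_V=0$ for all $x\in\Sigma$ belongs to $\cV$.
\end{defn}

\begin{thm}\label{Criterion}
If the primes of $R$ satisfy the ascending chain condition and $RQ$ has the detection property, then $RQ$ satisfies \textup{(TC)}.
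\end{thm}
\begin{proof}
Let $\cV$ be a definable coaisle. By detection for $\Sigma=\emptyset$, it suffices to show that $\cV$ and $\cV_c$ have the same fibres. Suppose that $\p$ is maximal among the primes where they differ. By (T4), there is a compact $S\in\cD(\kp Q)$ with $\Hom(S,\cV_{\kp})=0$ and $\Hom(S,(\cV_c)_{\kp})\neq0$. Choose a lift $T$ of $S$. We will twice replace $T$ by $K(\bx)\otimes T$ with $\bx\subseteq\p$ finite; $S$ remains a summand of $\kp\otimes T$.

The field $\kp$ is a direct limit of rings $(R/(\bx))[1/u]$ with $\bx\subseteq\p$ and $u\notin\p$. So by Lemma \ref{Base}, after a first replacement, $T[1/u]\in\cU$ for some $u\notin\p$. The reflection $T\to V$ of $T$ in $\cV$ then vanishes in $\Hom(T,V[1/u])=\Hom(T,V)[1/u]$. Hence $f=s\cdot\id_T$ lies in $\cI$ for a power $s$ of $u$.

We claim that $K(\bx,s^2)\otimes f\in\cI_c$ for some finite $\bx\subseteq\p$. If not, there are $V_\bx\in\cV_c$ such that the complexes $Y_\bx=\Hom_R(K(\bx,s^2),V_\bx)\in\cV_c$ satisfy $\Hom(f,Y_\bx)\neq0$. Their reduced product $Y$ lies in $\cV_c$, and $\Hom(f,Y)\neq0$. Each element of $\Sigma=\p\cup\{s^2\}$ acts null-homotopically on $Y_\bx$ for all large $\bx$, hence on $Y$. Primes containing $\Sigma$ are strictly larger than $\p$, so $Y\in\cV$ by detection. This contradicts $f\in\cI$ and proves the claim.

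After a second replacement, Lemma \ref{Langton} gives $s\cdot\id_T\in\cI_c$. As $s$ is invertible in $\kp$, we get $\Hom(S,(\cV_c)_{\kp})=0$, a contradiction.
\end{proof}

\subsection{Seminoetherian rings}
These are the commutative rings with Gabriel dimension (see \cite{GR}), but we only use the definition in the introduction. It implies that each module $M$ is a transfinite extension of modules $R/\q$ with $\q\in\Supp M$. The next proof adapts the local-to-global arguments of \cite{HN,Sab1}.

\begin{thm}\label{Semi}
If $R_\m$ is seminoetherian for every maximal ideal $\m$, then $RQ$ satisfies \textup{(TC)}.
\end{thm}
\begin{proof}
Any chain of primes lies inside a maximal ideal, so the ascending chain condition holds. It remains to check detection for given $\Sigma$, $\cV\subseteq\cV'$ and $V$. Since $\Hom(f,V)_\m=\Hom(f,V_\m)$ for $f\in\cI$, we may assume that $R$ is local, hence seminoetherian.

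Let $\cM$ be the class of modules $M$ with $\RHom_R(M,V)\in\cV$. It is closed under transfinite extensions by (T5). We want $R\in\cM$, so it suffices to show $R/\q\in\cM$ for each prime $\q$. Let $\q$ be a maximal counterexample, put $A=R/\q$, and represent $X=\RHom_R(A,V)\in\cV'$ by a complex of $AQ$-modules.

For $s\notin\q$ we have $A/sA\in\cM$ by maximality. So the fibre $\RHom_R(A/sA,V)$ of $X\to s^{-1}A\otimes_AX$ lies in $\cV$. Taking the direct limit over the submodules $s^{-1}A\subseteq\kappa(\q)$, the fibre of $X\to X_\q$ lies in $\cV$. Now $X_\q\in\cV'_{\kappa(\q)}$. If $\Sigma\subseteq\q$, this gives $X_\q\in\cV$; otherwise $X_\q=0$. Thus $X\in\cV$, a contradiction.
\end{proof}

\begin{exmp}\label{Ex}
Noetherian rings and perfect rings are seminoetherian. So is a valuation domain $A$ without non-zero idempotent primes. Indeed, the union of a strictly ascending sequence of primes would be idempotent. For an ideal $0\neq J\neq A$, the zero-divisors on $A/J$ form a prime $\p$, and $JA_\p=J$. As $\p\neq\p^2$, we have $\p=\pi A_\p$ for some $\pi$, and any non-zero element of $A/J$ killed by $\pi$ has annihilator $\p$.

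If $R$ has weak global dimension at most one and satisfies the stable telescope conjecture, then its local rings are valuation domains of this kind \cite[Theorem 7.2]{BS}. So $RQ$ satisfies (TC) for all $Q$.
\end{exmp}

\subsection{Torsion complexes}
Let $(R,\m,k)$ be local. Call $X\in\cD(RQ)$ \emph{torsion} if $X[1/a]=0$ for all $a\in\m$. Let $\w(X)\subseteq\cD(kQ)$ be the fibre at $\m$ of the smallest definable coaisle containing $X$.

\begin{lem}\label{Star}
For $X$ torsion and $T$ compact, $\RHom_{RQ}(T,X)\in\cD^{>0}(R)$ if and only if $\Hom(k\otimes T,\w(X))=0$.
\end{lem}
\begin{proof}
Let $\cV$ be the smallest definable coaisle containing $X$. The first condition says that $X$ lies in the definable coaisle $\{T[n]\mid n\geq0\}^\perp$. This gives $T\in\cU$, and the second condition follows. Conversely, the second condition and Lemma \ref{Base} give $a_1,\dots,a_r\in\m$ with $K(a_1^n,\dots,a_r^n)\otimes T\in\cU$ for all $n$. Now use that $X\cong\varinjlim_n\Hom_R(K(a_1^n,\dots,a_r^n),X)$, as $X$ is torsion.
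\end{proof}

\begin{defn}
For local $R$, we call $RQ$ \emph{separated} if $\Hom(X,\cV)\neq0$ whenever $X$ is a non-zero torsion complex and $\cV$ is a definable coaisle with $\w(X)\subseteq\cV_k$.
\end{defn}

\begin{prop}\label{Local}
Let $R$ be a commutative ring without infinite chains of primes. If $R_\p Q$ is separated for every prime $\p$, then $RQ$ satisfies \textup{(TC)}.
\end{prop}
\begin{proof}
By Theorem \ref{Criterion}, it suffices to check detection for given $\Sigma$, $\cV\subseteq\cV'$ and $V$. Take the truncation triangle $X\to V\to Y$ for $(\cU,\cV)$. Then $X\in\cU\cap\cV'$. Suppose $X\neq0$ and let $\p$ be minimal with $X_\p\neq0$, so that $X_\p$ is torsion over $R_\p$. Truncation commutes with localization by (T3). Hence $V_\p\neq0$ and $\Sigma\subseteq\p$. It follows that $\w(X_\p)\subseteq\cV'_{\kp}=\cV_{\kp}$. But $\Hom(X_\p,\cV_{R_\p})=0$, which contradicts separatedness.
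\end{proof}

\section{Representations of Dynkin quivers}\label{Sec3}
Over an arbitrary ring we cannot induct on primes. We induct along the Auslander--Reiten quiver instead.

\subsection{A chain of coaisles}
Let $Q$ be Dynkin, with vertices $1,\dots,r$ numbered so that $\Hom(P_i,P_j)=0$ for $i>j$. Over $\bZ$, the functor $\tau$ is an autoequivalence of the compact objects, as can be checked over the prime fields. Define
\[E_{i+nr}=\tau^{-n}P_i\qquad(1\leq i\leq r,\ n\in\bZ),\]
so that $\tau E_m=E_{m-r}$. For a field $k$, write $kE_m$ for the base change. We recall from \cite[Chapter I]{Hap}:
\begin{itemize}
\item[$\boldsymbol\cdot$] The $kE_m$ are the indecomposable compact objects. They have endomorphism ring $k$, and $\Hom(kE_l,kE_m)=0$ for $l>m$.
\item[$\boldsymbol\cdot$] In the Auslander--Reiten triangle $kE_{m-r}\to B\to kE_m$, the object $B$ is a sum of objects $kE_l$ with $m-r<l<m$.
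\item[$\boldsymbol\cdot$] Each $kE_m$ is a shifted module, and $kE_m[1]\cong kE_{m^+}$ with $m^+>m$. The shift, the dimension vector and $m^+$ do not depend on $k$.
\end{itemize}
As $kQ$ is hereditary of finite type, each object of $\cD(kQ)$ is a coproduct of objects $kE_m$.

It follows that $E_m$ is a shift of a representation by free abelian groups. The complex $\RHom(E_l,E_m)$ is a vertex component of some $E_j$, so it is a shifted free abelian group. A generator of $\Hom(E_{m^+},E_m[1])$ is invertible over every field, so $E_m[1]\cong E_{m^+}$. From now on $E_m$ denotes the base change to $R$. For every $R$-module $M$ we have
\begin{equation}\label{Homs}
\Hom(E_l,M\otimes E_m)\cong M^d,\qquad d=\dim_k\Hom(kE_l,kE_m).
\end{equation}

Consider the coaisles $\cY_m=\{E_l\mid l>m\}^\perp$. A bounded below complex lies in $\cY_m$ for $m\gg0$. Since each shift of a $P_i$ is some $E_l$, any compact $T$ satisfies $\Hom(T,\cY_m)=0$ for $m\ll0$.

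\begin{lem}\label{Slice}
Let $X\in\cY_m$ and $M=\Hom(E_m,X)$. There is a triangle $M\otimes E_m\to X\to X'$ with $X'\in\cY_{m-1}$.
\end{lem}
\begin{proof}
As $\RHom(E_m,X)\in\cD^{\geq0}(R)$, there is a canonical map $M\to\RHom(E_m,X)$. Let $e:M\otimes E_m\to X$ be its adjoint, with cone $X'$. By \eqref{Homs}, $\Hom(E_l,e)$ is bijective for all $l\geq m$. For $l<m+r$, the space $\Hom(kE_l[-1],kE_m)$ is dual to $\Hom(kE_m,kE_{l-r})=0$, so $\Hom(E_l[-1],M\otimes E_m)=0$. The long exact sequence now gives
\[\Hom(E_l[j],X')=0\qquad\text{for }m\leq l<m+r,\ j\geq0.\]
Over a field, the Auslander--Reiten triangles show that the aisle generated by $E_m,\dots,E_{m+r-1}$ contains every $E_l$ with $l\geq m$. By Proposition \ref{Fibrewise}, the same holds over $R$. So $X'\in\cY_{m-1}$.
\end{proof}

\subsection{The Dynkin case}
Assume that $R$ satisfies (TC), and let $\cV\subseteq\cD(RQ)$ be a definable coaisle. Let $I_\p$ be the injective envelope of $\kp$, and put
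\[\cE=\{I_\p\otimes E_l\mid\kp\otimes E_l\in\cV\}.\]
We have $E_l=\nu F_l$ for $F_l=E_{l+r}[-1]$. So Lemma \ref{Test}, applied to $\RHom(F_l,-)$, gives $\cE\subseteq\cV$. By adjunction,
\begin{equation}\label{Dual}
\Hom(X,I_\p\otimes E_l)=0\iff\Hom(F_l,X)_\p=0.
\end{equation}

\begin{lem}\label{Step}
In Lemma \ref{Slice}, suppose $\Hom(X,\cE)=0$. Then $M\otimes E_m\in\cU_c$ and $\Hom(X',\cE)=0$.
\end{lem}
\begin{proof}
Let $\p$ be a prime with $k\otimes E_m\notin\cU$, where $k=\kp$. Then there is $kE_l\in\cV_k$ with $d=\dim_k\Hom(kE_m,kE_l)>0$; in particular $l\geq m$. Consider the exact sequence
\[\Hom(E_{l+r},X')\to\Hom(F_l,M\otimes E_m)\to\Hom(F_l,X).\]
The first term is zero, as $X'\in\cY_{m-1}$. The second is $M^d$ by \eqref{Homs} and Serre duality. The third vanishes at $\p$ by \eqref{Dual}. So $M_\p=0$, and Proposition \ref{Fibrewise} yields $M\otimes E_m\in\cU_c$. Finally, $X'$ is an extension of $X$ and $M\otimes E_m[1]\in\cU$, and $\cE\subseteq\cV$.
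\end{proof}

\begin{thm}\label{Dyn}
Let $Q$ be a Dynkin quiver and $R$ any commutative ring. Then $RQ$ satisfies \textup{(TC)} if and only if $R$ does.
\end{thm}
\begin{proof}
Necessity is Corollary \ref{Moves} for a one-vertex subquiver. For sufficiency, keep the notation above and let $f:T\to T'$ be in $\cI$. We must show $f\in\cI_c$.

Choose $n$ with $T'\in\cD^{>n}$, and let $W\to T'\to V$ be the truncation triangle for the definable coaisle $\cV\cap\cD^{\geq n}$. Then $W\in\cD^{>n}$, and $f$ factors through $W$. We claim that $\Hom(W,\cE)=0$. An object $Y\in\cE$ is a representation by injective $R$-modules, placed in some degree $d$. If $d\geq n$, then $Y\in\cV\cap\cD^{\geq n}$. If $d<n$, the standard injective resolution of $Y$ lies in the degrees $d$ and $d+1\leq n$. In both cases $\Hom(W,Y)=0$.

Now $W\in\cY_m$ for some $m$. Iterating Lemma \ref{Step}, we obtain for each $l<m$ a triangle $U_l\to W\to W_l$ with $U_l\in\cU_c$ and $W_l\in\cY_l$. For $l\ll0$ we have $\Hom(T,W_l)=0$, so $f$ factors through $U_l$. Hence $f\in\cI_c$.
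\end{proof}

\section{Representations of Euclidean quivers}\label{Sec4}
\subsection{Weighted projective lines}
Let $Q$ be an acyclic Euclidean quiver and $k$ a field. We use the following known facts.
\begin{itemize}
\item[(E1)] There is an equivalence $\cD(kQ)\simeq\cD(\Qcoh\bX)$ for a weighted projective line $\bX$ \cite{GL,CK}. Every complex is the sum of its shifted cohomology sheaves. The regular modules are the sheaves of finite length. The indecomposable vector bundles are the $\tau^{-n}P_i$ with $n\in\bZ$, and those with $n\geq0$ are modules. If they are ordered as in Section \ref{Sec3}, there are no non-zero maps from later to earlier ones.
\item[(E2)] For the projection $\pi:\bX\to\bP^1_k$, the functor $\pi^*$ is fully faithful, and $\pi_*$ has the right adjoint $\omega_\pi\otimes\pi^*$ for a line bundle $\omega_\pi$. The finite length sheaves over a closed point $y$ form a uniserial category $\bt_y$, say with $r_y$ simple objects. Its indecomposables of length $r_y$ are the sheaves $L|_y=L\otimes\pi^*\kappa(y)$, for $L$ a line bundle. On a uniserial sheaf over $y$ of length $\ell\leq\infty$, a local parameter at $y$ has a kernel of length $\min(\ell,r_y)$.
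\item[(E3)] The infinite-dimensional indecomposable pure-injective modules are the Pr\"ufer modules, the adic modules and the generic module $G$. A definable subcategory of $\Mods(kQ)$ contains $G$ if it contains one of these, or infinitely many finite-dimensional indecomposables \cite{Pre,Rin}. The Pr\"ufer modules are the uniserial torsion sheaves of infinite length, the adic modules are torsion-free sheaves, and $G$ is the sheaf of rational functions.
\end{itemize}

Let $\w\subseteq\cD(kQ)$ be a definable coaisle. It is determined by the descending chain of definable subcategories $\w_n=\{M\in\Mods(kQ)\mid M[n]\in\w\}$. By a \emph{point} of $\w$ we mean a shifted indecomposable pure-injective module lying in $\w$. We record three properties.
\begin{itemize}
\item[(W1)] A compact object with a non-zero map to $\w$ has one to a point of $\w$, by \cite{Zie}.
\item[(W2)] The kernel of a map between sheaves in $\w$ lies in $\w$, being a summand of the fibre.
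\item[(W3)] If $J$ has maximal length among the indecomposables of $\bt_y\cap\w$, then $\Hom(\tau^{-1}J,\bt_y\cap\w)=0$. Indeed, by Serre duality we must split any sequence $0\to J\to E\to Y\to0$ with $Y\in\bt_y\cap\w$. As $J$ is uniserial, it embeds in an indecomposable summand of $E\in\w$, and this embedding is an isomorphism by maximality.
\end{itemize}

Now let $(R,\m,k)$ be local and let $L$ be a line bundle on $\bX$. By Nakayama's lemma, lifts of $L$ and $L\otimes\pi^*\cO(1)$ form a $2$-Kronecker pair in $\cD(RQ)$. Using Beilinson's equivalence $\cD(R\Theta_2)\simeq\cD(\Qcoh\bP^1_R)$, we obtain a compact functor
\[\Pi_L:\cD(RQ)\to\cD(\Qcoh\bP^1_R)\]
with a compact left adjoint $\Pi_L^*$. Over $k$, these functors become $\pi_*(L^{-1}\otimes-)$ and $L\otimes\pi^*$. So the right adjoint of $\Pi_L$ sends $\kappa(y)$ to $(L\otimes\omega_\pi)|_y$ for a closed point $y$ of $\bP^1_k$. It sends $\kappa(\eta)$ to $G$, where $\eta$ is the generic point of $\bP^1_k$. If $R[x]$ satisfies (TC), then Lemma \ref{Test} applies to $\Pi_L$ followed by restriction to either affine chart.

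\subsection{The Euclidean case}
\begin{prop}\label{Sep}
Let $(R,\m,k)$ be local and let $Q$ be acyclic Euclidean. If $R[x]$ satisfies \textup{(TC)}, then $RQ$ is separated.
\end{prop}
\begin{proof}
Note that $R$ satisfies (TC) by Corollary \ref{Moves}. Suppose that $X\neq0$ is torsion, that $\w=\w(X)$ is contained in $\cV_k$, and that $X\in\cU$. By Lemma \ref{Star}, $\w\neq0$. We derive a contradiction.

\smallskip\noindent\emph{Step 1. If $J\in\w$ is compact and indecomposable, then $\Hom(\tau^{-1}J,\w)\neq0$ and some shift of $J$ is not in $\w$.}
Let $F$ be a lift of $\nu^{-1}J=\tau^{-1}J[-1]$. Since $\Hom(\nu^{-1}J,J)\neq0$, Lemma \ref{Star} shows that $H=\RHom(F,X)$ is non-zero. By Lemma \ref{Test}, $J[n]\in\w$ implies $H\in\cD^{<-n}(R)$. This gives the second claim, and also $H\in\cD^{<0}(R)$. If $\Hom(\tau^{-1}J,\w)$ were zero, Lemma \ref{Star} for $F[1]$ would give $H\in\cD^{\geq0}(R)$, hence $H=0$.

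\smallskip\noindent\emph{Step 2. If $Y[n]\in\w$ for a non-zero sheaf $Y$, then $G[n]\in\w$.}
Suppose first that such $n$ are unbounded above. Then all $\w_n$ are non-zero. As the Ziegler spectrum is quasi-compact \cite{Zie}, they share an indecomposable pure-injective module. It is infinite-dimensional by Step 1, so all $\w_n$ contain $G$ by (E3).

Otherwise, after shifting $X$ and $\cV$, the largest such $n$ is $0$. By (W1), some points of $\w$ are sheaves, and a coherent sheaf can map non-trivially to no other points. Suppose $G\notin\w$. By (E3), these points are coherent, and only finitely many of them are modules. If one has finite length, let $J$ be one of maximal length. If none has, let $J$ be the last one in the order of (E1). By (W3) and (E1) respectively, $\Hom(\tau^{-1}J,\w)=0$. This contradicts Step 1.

\smallskip\noindent\emph{Step 3. For each line bundle $L$, the complex $\Pi_LX$ is non-zero and is supported on closed points of $\bP^1_k$.}
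It is non-zero by Lemma \ref{Star}, because $\w$ contains a shift of $G$ and $\Hom(L,G)\neq0$. It is supported on $\bP^1_k$ because $X$ is torsion. If $H^{-n}(\Pi_LX)\neq0$, then $\Hom(\Pi_L^*\cO(i)[n],X)\neq0$ for some $i$. Lemma \ref{Star} and Step 2 give $G[n]\in\w$. So $H^{-n}(\Pi_LX)_\eta=0$ by Lemma \ref{Test}.

\smallskip
Fix a closed point $y$ in the support of one $\Pi_LX$, and write $\bt=\bt_y$ and $r=r_y$. Let $g$ be a form over $R$ lifting the equation of $y$, and let $\cO_g$ be the cone of $g:\cO(-\deg g)\to\cO$. For any $L$, the object $\Pi_L^*\cO_g$ is a lift of $L|_y$, and $\RHom(\Pi_L^*\cO_g,X)$ is the fibre of $g$ acting on the stalk $(\Pi_LX)_y$. By Step 3, the cohomology of this stalk is $g$-power torsion. So the stalk and the fibre have the same cohomological infimum, and Lemma \ref{Star} gives
\begin{equation}\label{Stalk}
(\Pi_LX)_y\in\cD^{>-n}\iff\Hom(L|_y[n],\w)=0.
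\end{equation}

\smallskip\noindent\emph{Step 4. Let $C\in\bt$ and let $Y$ be a point of $\w$ with $\Hom(C[n],Y)\neq0$. Then either $Y$ lies in $\bt[n]$ or $\bt[n+1]$, or $B[n]\in\w$ for an indecomposable $B\in\bt$ of length $r$.}
We may take $n=0$. Then $Y=Y'$ or $Y=Y'[1]$ for a sheaf $Y'\in\w$. Suppose $Y'\notin\bt$. By (W2) and (E2), it suffices to find a Pr\"ufer sheaf over $y$ in $\w$. If $Y'$ is torsion, it is one. If $Y'$ is torsion-free, then $Y=Y'[1]$. Its injective envelope gives an exact sequence $0\to Y'\to G^{(I)}\to D\to0$, where $D$ is a sum of Pr\"ufer sheaves. We have $D\in\w$, since $G$ and $Y'[1]$ lie in $\w$ by Step 2. Finally $\Hom(C,D)\cong\Ext^1(C,Y')\neq0$, so $D$ has a summand over $y$.

\smallskip\noindent\emph{Step 5. Conclusion.}
By \eqref{Stalk}, (W1) and Step 4, $\bt[n]\cap\w\neq0$ for some $n$. For each such $n$, (W2) gives an indecomposable $J\in\bt$ of length at most $r$ with $J[n]\in\w$. There are finitely many such $J$, so by Step 1 there is a largest such $n$. After a shift it is $0$. Then $\Hom(\bt[1],\w)=0$ by Step 4.

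Suppose that $\w$ contains an indecomposable $B\in\bt$ of length $r$. Choose $L$ with $B\cong(L\otimes\omega_\pi)|_y$. Then $(\Pi_LX)_y$ lies in $\cD^{<0}$ by Lemma \ref{Test} and in $\cD^{\geq0}$ by \eqref{Stalk}. So it is zero, and \eqref{Stalk} gives $\Hom(L|_y,B)=0$. But by adjunction this group is $\Hom(\kappa(y),\kappa(y))\neq0$.

So there is no such $B$. By (W2), all indecomposables of $\bt\cap\w$ then have length less than $r$. Let $J$ be one of maximal length. By Step 4, a point of $\w$ receiving a non-zero map from $\tau^{-1}J$ lies in $\bt$, and by (W3) there is none. This contradicts Step 1.
\end{proof}

\begin{prop}\label{Necessary}
Let $Q$ be connected and not Dynkin, and let $R$ be any commutative ring. If $RQ$ satisfies \textup{(TC)}, then so does $R[x]$.
\end{prop}
\begin{proof}
We use Corollary \ref{Moves} repeatedly. Passing to a subquiver, we may assume that $Q$ is Euclidean. If its underlying graph is a cycle, contract all arrows but one. Otherwise $Q$ is acyclic, and $\cD(R_\m Q)$ has a $2$-Kronecker pair for each maximal ideal $\m$. So $R_\m\Theta_2$ satisfies (TC), and hence so does $R_\m[x]$. Thus all local rings of $R[x]$ satisfy (TC). For commutative rings, (TC) can be checked at the maximal ideals \cite[Theorem 4.5]{HHZ}.
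\end{proof}

\begin{thm}\label{Euc}
Let $Q$ be a Euclidean quiver and $R$ a commutative ring without infinite chains of primes. Then $RQ$ satisfies \textup{(TC)} if and only if $R[x]$ does.
\end{thm}
\begin{proof}
Necessity is Proposition \ref{Necessary}. If $R[x]$ satisfies (TC), so does each $R_\p[x]$. For acyclic $Q$ we conclude by Propositions \ref{Sep} and \ref{Local}. An oriented cycle arises from an acyclic quiver of type $\widetilde A$ by contracting one arrow, so this case follows from Corollary \ref{Moves}.
\end{proof}

\section{Towards wild quivers}\label{Sec5}
It remains to show that the conditions for the three representation types are different. Let $k=\overline{\mathbb Q}$, $d\in\{1,2\}$ and $C=k[t_1,\dots,t_d]$. Choose a sequence $(p_n)_{n\geq1}$ in the countable set $C\setminus\{0\}$ that takes every value infinitely often. Put
\[\Lambda=C[a_1,a_2,\dots]/(a_1^2,\ a_{n+1}^2-p_na_n\mid n\geq1),\qquad N=\sum_n\Lambda a_n,\qquad R_d=k+N\subseteq\Lambda.\]
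The ring $\Lambda$ is free over $C$ and over each subring $C[a_1,\dots,a_n]$, with a basis of square-free monomials. The ideal $N$ is nil, so $R_d$ is local of dimension zero.

Keller's counterexample \cite{Kel} comes from an idempotent ideal. Here $N$ becomes idempotent only over the generic point of $C$. The $t_i$ do not belong to $R_d$, and $d$ new variables are needed to reach that point.

\begin{prop}\label{Fail}
The free algebra $A=R_d\langle x_1,\dots,x_d\rangle$ does not satisfy \textup{(TC)}.
\end{prop}
\begin{proof}
Put $g_{n,i}=(t_ia_n)-a_nx_i\in A$. Let $\cF$ be the class of $A$-modules $M$ such that:
\begin{itemize}
\item[(a)] each element of $k\langle x_1,\dots,x_d\rangle$ with non-zero image in $k[x_1,\dots,x_d]$ acts injectively;
\item[(b)] if $n\geq1$, $z\in M$ and $g_{n,i}z=0$ for all $i$, then $a_nNz=0$.
\end{itemize}
This class is closed under submodules, products and direct limits. We check that it is closed under extensions. Let $M'\subseteq M$ with $M'$ and $M/M'$ in $\cF$. Condition (a) is clear for $M$.

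Let $g_{n,i}z=0$ for all $i$. For $c\in N$ we get $a_n(t_ic)z=x_ia_ncz$, and so by induction
\[a_n(qc)z=\hat q\,a_ncz\]
for every $q\in C$, where $\hat q\in k\langle x_1,\dots,x_d\rangle$ is a lift of $q(x_1,\dots,x_d)$. Fix $l\geq1$ and $\lambda\in\Lambda$, and put $m=l+2$. Since $g_{m,i}a_n=a_mg_{n,i}$, all $g_{m,i}$ kill $a_nz$. Condition (b) for $M/M'$ gives $a_m^2a_nz\in M'$. This element is also killed by the $g_{m,i}$, so (b) for $M'$ gives $a_n(\lambda a_m^4)z=0$. But $a_m^4=qa_l$ with $q=p_{l+1}^2p_l\neq0$. Thus $\hat q\,a_n(\lambda a_l)z=0$, and $a_n(\lambda a_l)z=0$ by (a). This proves (b) for $M$.

So $\cF$ is a torsion-free class closed under direct limits, and $\cV=\{X\in\cD^{\geq0}(A)\mid H^0X\in\cF\}$ is a homotopically smashing coaisle. Let $K=k(x_1,\dots,x_d)$. The local ring $S=R_d\otimes_kK$ receives a map from $A$, and its residue field $K$ lies in $\cF$. If $\cV$ were compactly generated, all $S$-modules would lie in $\cF$ by Lemma \ref{Test}. Consider the $S$-module $\Lambda\otimes_CK$, where $t_i\mapsto x_i$. Its element $z=1$ is killed by all $g_{2,i}$, but $a_2^2z=p_1a_1\neq0$. This violates (b).
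\end{proof}

The first part of the next proof exploits retractions onto artinian subrings, as are available for the truncated polynomial algebras of Dwyer and Palmieri \cite{DP}.

\begin{lem}\label{All}
Let $K$ be a field extension of $k$ of transcendence degree less than $d$, and let $S=R_d\otimes_kK$. A definable coaisle $\cV\subseteq\cD(S)$ that contains $K$ contains all $S$-modules.
\end{lem}
\begin{proof}
In this proof $C$, $\Lambda$ and $N$ denote their base changes to $K$, and $\Lambda_n=C[a_1,\dots,a_n]\subseteq\Lambda$. Let $f\in\cI$. For large $n$ we have $\Lambda\otimes_Sf\cong\Lambda\otimes_{\Lambda_n}f_n$ for a map $f_n$ of perfect $\Lambda_n$-complexes. For a $\Lambda$-module $M$, the map $\Hom(f,M)=\Hom(f_n,M)$ then depends only on the underlying $\Lambda_n$-module.

Let $\m$ be a maximal ideal of $C$. Since $C/\m$ is algebraic over $K$, the ideal $\m$ contains a non-zero polynomial with coefficients in $k$. So we may choose $n$ with $p_n\in\m$. Sending $a_j$ to $0$ for $j>n$ then defines a retraction $\Lambda/\m\Lambda\to\Lambda_n/\m\Lambda_n$. Through it, any $\Lambda_n/\m\Lambda_n$-module $M$ becomes a $\Lambda$-module killed by a power of $N$. Such a module lies in $\cV$, so $\Hom(f_n,M)=0$. As $f$ was arbitrary, all $\Lambda/\m\Lambda$-modules lie in $\cV$.

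If $M$ is a $\Lambda_n$-module of finite length, it follows that $\Lambda\otimes_{\Lambda_n}M\in\cV$. This module has $M$ as a summand over $\Lambda_n$, so $\Hom(f_n,M)=0$. The ring $\Lambda_n$ is noetherian. Hence for $M$ finitely generated and $P$ perfect, $\Hom(P,M)$ embeds in $\prod_{\mathfrak n,j}\Hom(P,M/\mathfrak n^jM)$, with $\mathfrak n$ running over the maximal ideals, by the Artin--Rees lemma. So $\Hom(f_n,M)=0$ for all finitely generated $M$, and then for all $M$ by direct limits. Thus all $\Lambda$-modules lie in $\cV$.

A proper ideal $J$ of $S$ gives a chain $J\subseteq J\Lambda\subseteq N\subThe ideal chain is $J\subseteq J\Lambda\subseteq N\subseteq S$. Its first and last factors are killed by $N$, and the middle one is a $\Lambda$-module. So all cyclic $S$-modules lie in $\cV$, and then all $S$-modules do.
\end{proof}

\begin{prop}\label{Hold}
The rings $R_1$ and $R_2[x]$ satisfy \textup{(TC)}.
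\end{prop}
\begin{proof}
Let $S$ be a localization of either ring at a prime, with residue field $K$. A definable coaisle in $\cD(S)$ that contains $K$ contains all torsion $S$-modules. For $S=R_1$ and $S=R_2\otimes_kk(x)$, this is Lemma \ref{All}. In the remaining case $S/(x-\lambda)=R_2$ for some $\lambda\in k$. Torsion modules are then unions of finite extensions of $R_2$-modules, so the lemma applies again.

Let $X\in\cD(S)$ be torsion with $H^nX\neq0$, and let $\cV$ be a definable coaisle with $\w(X)\subseteq\cV_K$. By Lemma \ref{Star}, $K[-n]\in\cV$. So the standard truncation $X^{\geq n}$ lies in $\cV$, being the direct limit of its bounded truncations. The map $X\to X^{\geq n}$ is non-zero. Hence $S$ is separated, and we conclude by Proposition \ref{Local} for the quiver with one vertex and no arrows.
\end{proof}

\begin{lem}\label{Wild}
Let $R$ be a commutative $k$-algebra and $Q$ a connected quiver that is neither Dynkin nor Euclidean. If $RQ$ satisfies \textup{(TC)}, then so does $R\langle x_1,x_2\rangle$.
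\end{lem}
\begin{proof}
We use Corollary \ref{Moves}. If the underlying graph has first Betti number at least two, contract a spanning tree and keep two loops. Otherwise, we may pass to a subquiver consisting of a Euclidean quiver $Q'$, a further vertex $v$, and one arrow $\alpha$ between $v$ and a vertex $w$ of $Q'$.

If $Q'$ is a tree, take an indecomposable preprojective $kQ'$-module $M$ with $m=\dim_kM_w\geq3$. The only non-zero $\Hom$ or $\Ext$ group between $M$ and the simple module at $v$ is one $\Ext^1$, of dimension $m$. After a shift and base change to $R$, these modules form an $m$-Kronecker pair. This brings us back to the first case.

If $Q'$ is a cycle, contract it to a loop $\xi$ at $w$. Say that $\alpha:v\to w$; the other orientation is dual. The representations $M$ for which $(\alpha,\xi\alpha):M_v^2\to M_w$ is invertible have the normal form
\[\alpha=\begin{pmatrix}1\\0\end{pmatrix},\qquad\xi=\begin{pmatrix}0&x_1\\1&x_2\end{pmatrix},\]
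with arbitrary endomorphisms $x_1,x_2$ of $M_v$. So $M_3(k\langle x_1,x_2\rangle)$ is a universal localization of $kQ$. As $kQ$ is hereditary, the localization map is a homological epimorphism \cite[Chapter 4]{Sch}. It remains one after tensoring with $R$ over $k$, and Lemma \ref{Transfer}(1) applies.
\end{proof}

\begin{thm}\label{Sharp}
Let $Q$ be a finite connected quiver. Then $R_1Q$ satisfies \textup{(TC)} if and only if $Q$ is Dynkin, and $R_2Q$ satisfies \textup{(TC)} if and only if $Q$ is Dynkin or Euclidean.
\end{thm}
\begin{proof}
By Proposition \ref{Hold} and Corollary \ref{Moves}, the rings $R_1$, $R_2$ and $R_2[x]$ satisfy (TC). So the positive statements follow from Theorems \ref{Dyn} and \ref{Euc}. By Proposition \ref{Fail}, the rings $R_1[x]$ and $R_2\langle x_1,x_2\rangle$ do not satisfy (TC). The negative statements then follow from Proposition \ref{Necessary} and Lemma \ref{Wild}.
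\end{proof}

\end{document}
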